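\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}

\title{On exchanging all subsets of a base in infinite matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{base exchange, infinite matroid}
\subjclass[2020]{Primary: 05B35, Secondary: 05D15, 03E05}

\begin{document}

\begin{abstract}
For any two bases $B_0$ and $B_1$ of a finite matroid, there is a bijection $F$ between their subsets such that every set $(B_0\setminus I)\cup F(I)$ is a base. Generalising a theorem of Aharoni and Pouzet, Jank\'o and Jo\'o proved this for the finite subsets of bases of finitary matroids, and they asked whether it holds for all subsets.

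We show that it does. We also prove it for cofinitary matroids and for all countable matroids, with no restriction on their circuits or cocircuits. For arbitrary matroids the statement is not provable in ZFC.
\end{abstract}
\maketitle

\section{Introduction}

Two bases $B_0$ and $B_1$ of a finite matroid admit far more exchanges than the base axioms promise. Brualdi \cite{Brualdi} found a bijection $f\colon B_0\to B_1$ for which every $B_0-x+f(x)$ is a base. Greene \cite{Greene} showed that each subset of $B_0$ can be swapped with a subset of $B_1$ so that both resulting sets are bases. Versions for partitions are due to Greene and Magnanti \cite{GM} and to Kotlar, Roda and Ziv \cite{KRZ}. In another direction, Brylawski \cite{Brylawski} obtained a bijective exchange between the subsets of the two bases.

Only some of these results survive in infinite matroids. Aharoni and Pouzet \cite{AP} extended Brualdi's bijection to \emph{finitary} matroids, those in which all circuits are finite. Jo\'o \cite{Joo} deduced it for their duals, the \emph{cofinitary} matroids. Jank\'o and Jo\'o \cite{JJ} showed that Greene's theorem can fail for infinite subsets, even for spanning trees of a countable graph. For finite subsets they proved the following.

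\begin{thm}[{\cite[Theorem 1.5]{JJ}}]\label{thm:JJ}
For any bases $B_0$ and $B_1$ of a finitary matroid, there is a bijection $F$ from the finite subsets of $B_0$ to the finite subsets of $B_1$ such that every $(B_0\setminus I)\cup F(I)$ is a base.
\end{thm}

They asked in \cite[Question 4.9]{JJ} whether the restriction to finite subsets can be removed. We answer this affirmatively. Moreover, in the countable case the matroid need not be finitary: it can be any matroid in the sense of Higgs \cite{Higgs} and Bruhn et al.\ \cite{BDKPW}.

\begin{thm}\label{thm:main}
Let $B_0$ and $B_1$ be bases of a matroid $M$. Assume that $M$ is finitary, or $M$ is cofinitary, or $B_0\triangle B_1$ is countable. Then there is a bijection $F\colon\cP(B_0)\to\cP(B_1)$ such that, for every $I\subseteq B_0$, the sets $B_0\setminus I$ and $F(I)$ are disjoint and their union is a base of $M$.
\end{thm}

For each $k<\omega$, such an $F$ restricts to a bijection between the $k$-element subsets. Hence Theorem \ref{thm:main} contains Theorem \ref{thm:JJ}, the Aharoni-Pouzet theorem and its cofinitary version.

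Section \ref{sec:notation} fixes the notation and collects some elementary facts. The short Section \ref{sec:limit} explains why some hypothesis is needed in Theorem \ref{thm:main}. The theorem is proved in Section \ref{sec:proof}.

\section{Basic definitions and notation}\label{sec:notation}

We write $P\subseteq^*Q$ if $P\setminus Q$ is finite, and $P=^*Q$ if $P\triangle Q$ is finite. Finite sets count as countable.

A \emph{matroid} $M$ on a set $E$ is a nonempty, downward closed family of subsets of $E$, called \emph{independent}, with two further properties. First, a non-maximal independent set can be enlarged by an element of any given maximal one. Second, for each $P\subseteq E$, every independent subset of $P$ lies in a maximal independent subset of $P$. The maximal independent sets are the \emph{bases}. We write $M\upharpoonright P$, $M-P$, $M/P$ and $M^*$ for restriction, deletion, contraction and the dual. A set is \emph{coindependent} if it is independent in $M^*$.

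We use the basic theory from \cite{BDKPW} freely. In particular, span is a closure operator with the exchange property, and an independent subset of a spanning set extends to a base inside that set. Thus, if an independent set and a coindependent set are disjoint, then some base includes the first and avoids the second. Also, by \cite[Lemma 3.7]{BDKPW},
\begin{equation}\label{eq:size}
|B_0\setminus B_1|=|B_1\setminus B_0|\quad\text{for bases $B_0,B_1$ with $B_0\setminus B_1$ finite.}
\end{equation}

A set $I$ is \emph{independent over} $P$ if it is disjoint from $P$ and independent in $M/P$. Equivalently, no $e\in I$ is spanned by $P\cup(I-e)$. Following Gollin and Jo\'o \cite{GJ}, we say that $P$ \emph{almost spans} $Q$ if $P\cup H$ spans $Q$ for some finite $H\subseteq E$. This relation is transitive. We write $P\approx Q$ if each of the two sets almost spans the other.

\begin{lem}\label{lem:almost}
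The following hold in every matroid.
\begin{enumerate}[label=(\alph*)]
\item If $I$ is independent over $P$ and $P$ almost spans $Q$, then a cofinite subset of $I$ is independent over $P\cup Q$.
\item $P$ almost spans $Q$ if and only if no infinite subset of $Q$ is independent over $P$. When $P\cup Q$ is independent, this means $Q\subseteq^*P$.
\item If $P$ and $Q$ are infinite independent sets, then there are disjoint infinite sets $P'\subseteq P$ and $Q'\subseteq Q$ with $P'\cup Q'$ independent.
\item Let $P\cup Y$ and $Q\cup Y$ be bases, where $Y$ is disjoint from $P\cup Q$. If $P$ almost spans $Q$, then $P\approx Q$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) It suffices to show that adding one element $e\notin P$ to $P$ costs at most one element of $I$. If $e\in I$, remove $e$. If $e\notin I$ and $I+e$ contains a circuit of $M/P$ other than $\{e\}$, remove an element of $I$ that lies in this circuit. Otherwise nothing has to be removed.

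(b) One direction follows from (a). For the other, take a maximal subset of $Q$ that is independent over $P$ as $H$.

(c) Split $P$ into infinite sets $P_1$ and $P_2$. If $P_1$ does not almost span $Q$, let $P':=P_1$ and get $Q'$ from (b). Otherwise let $Q':=Q$ and use (a) to get a cofinite $P'\subseteq P_2$ that is independent over $P_1\cup Q$.

(d) By (a), a cofinite $Y'\subseteq Y$ is independent over $P\cup Q$. If $I\subseteq P$ is independent over $Q$, then $Q\cup I\cup Y'$ is independent. Since $Q\cup Y'$ almost spans $E$, the set $I$ is finite. Now apply (b).
\end{proof}

A \emph{frame} is a matroid $M$ together with a partition of its ground set $E$ into two bases $A$ and $B$. Sets $X\subseteq A$ and $Z\subseteq B$ are \emph{neighbours}, written $X\sim Z$, if $X\cup(B\setminus Z)$ is a base. Let $N(X)$ be the set of neighbours of $X$, and let $N(\cW):=\bigcup_{X\in\cW}N(X)$. The neighbours of $X$ are the complements of the bases of
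\[ M_X:=(M/X)\upharpoonright B, \]
so $N(X)\neq\emptyset$. The dual $M^*$ is a frame with the same partition, and $X\sim Z$ in $M$ if and only if $A\setminus X\sim B\setminus Z$ in $M^*$.

For $a\in A$, let $\partial a\subseteq B$ be the fundamental circuit of $a$ on $B$ with $a$ removed. Define $\partial b\subseteq A$ for $b\in B$ in the same way, and put $\partial P:=\bigcup_{e\in P}\partial e$. Thus $\partial X$ is the smallest subset of $B$ that spans $X\subseteq A$. An element $b\in B$ is missed by some base of $M_X$ exactly when $X\cup(B-b)$ is spanning. Therefore
\begin{equation}\label{eq:support}
\partial X=\bigcup N(X).
\end{equation}

A set $U\subseteq E$ is \emph{closed} if $\partial U\subseteq U$, that is, if $U\cap A$ and $U\cap B$ span each other. In that case $U\cap A\sim U\cap B$. Unions and intersections of closed sets are closed.

\section{The need for a hypothesis}\label{sec:limit}

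\begin{prop}
It is consistent with ZFC that the conclusion of Theorem \ref{thm:main} fails for some matroid.
\end{prop}
\begin{proof}
Bowler and Geschke \cite[Theorem 15]{BG} proved it consistent that some matroid has bases $B_0$ and $B_1$ of different cardinalities. Then $|B_0\setminus B_1|\neq|B_1\setminus B_0|$, so after contracting $B_0\cap B_1$ we may assume that the bases are disjoint. By \eqref{eq:size}, a bijection $F$ as in the theorem would restrict to a bijection between their one-element subsets, which is impossible.
\end{proof}

\section{Exchanging all subsets of a base}\label{sec:proof}

Our starting point is to perform a symmetric exchange and then pass to a minor, as in \cite{KRZ} and \cite{JJ}. For an infinite subset this alone is not enough, because the limit of an infinite sequence of exchanges need not be a base.

Most of the work concerns countable frames. There we call $X\subseteq A$ \emph{thin} if $X\approx Z$ for some $Z\subseteq B$, and we define thin subsets of $B$ in the same way. Thin sets have only countably many neighbours, and we match them one $=^*$-class at a time. Every other set turns out to have continuum many neighbours that are not thin, so these sets can be matched greedily.

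\subsection{Splitting along symmetric exchanges}

Let $M$ be a frame and let $a\in A$ and $b\in B$. The \emph{trace} of a set in a minor is its intersection with the ground set of that minor.
\begin{itemize}
\item If $b\in\partial a$, then $M/a-b$ is a frame with bases $A-a$ and $B-b$. Sets $X\ni a$ and $Z\ni b$ are neighbours in $M$ if and only if their traces are neighbours in $M/a-b$.
\item If $a\in\partial b$, then $M/b-a$ is a frame with bases $A-a$ and $B-b$. Sets $X\not\ni a$ and $Z\not\ni b$ are neighbours in $M$ if and only if they are neighbours in $M/b-a$.
\end{itemize}
We call $(a,b)$ a \emph{symmetric pair} if both conditions hold, that is, if $A-a+b$ and $B-b+a$ are bases. Every element lies in a symmetric pair. Indeed, $\partial a$ spans $a$ while $A-a$ does not, so some $b\in\partial a$ is not spanned by $A-a$. The argument for elements of $B$ is the same.

A \emph{step} consists of choosing a symmetric pair $(a,b)$ and passing to one of the two minors above. It is a step \emph{towards} $X\subseteq A$ if we pass to $M/a-b$ in the case $a\in X$ and to $M/b-a$ in the case $a\notin X$. In later steps $X$ is understood to be replaced by its trace.

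Suppose that finitely many steps lead to a frame $M'$ with bases $A'$ and $B'$. Let $A^\circ\subseteq A$ and $B^\circ\subseteq B$ consist of the members of those pairs $(a,b)$ for which $a$ was contracted. The \emph{cell} of $M'$ consists of the sets $X\subseteq A$ with $X\setminus A'=A^\circ$ and the sets $Z\subseteq B$ with $Z\setminus B'=B^\circ$. Two sets in the cell are neighbours in $M$ if and only if their traces are neighbours in $M'$. The two steps along a symmetric pair of $M'$ partition its cell into two cells.

\begin{lem}\label{lem:Hall}
In any frame, $|N(\cW)|\geq|\cW|$ for every finite $\cW\subseteq\cP(A)$.
\end{lem}
\begin{proof}
We use induction on $|\cW|$, the case $|\cW|\leq1$ being clear. Choose $a\in A$ that lies in some but not all members of $\cW$, and a symmetric pair $(a,b)$. The two resulting cells split $\cW$ into two smaller families. By induction, each of them has enough neighbours within its own cell.
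\end{proof}

A \emph{system} is a pair $(\cW,\cV)$ of finite families with $\cW\subseteq\cP(A)$ and $N(\cW)\subseteq\cV\subseteq\cP(B)$. Its \emph{surplus} is $|\cV|-|\cW|$, which is nonnegative by Lemma \ref{lem:Hall}. Let $\cW_a$ consist of the members of $\cW$ that contain $a$, and define $\cV_b$ likewise. If $b\in\partial a$, then the traces of the members of $\cW_a$ and $\cV_b$ form a system in $M/a-b$. If $a\in\partial b$, then $(\cW\setminus\cW_a,\cV\setminus\cV_b)$ is a system in $M/b-a$.

\begin{lem}\label{lem:tight}
If $(\cW,\cV)$ is a system of surplus $0$ with $\cW\neq\emptyset$, then the sets $(\bigcup\cW)\cup(\bigcup\cV)$ and $(\bigcap\cW)\cup(\bigcap\cV)$ are closed.
\end{lem}
\begin{proof}
Put $d(a):=|\cW_a|$ and $d(b):=|\cV_b|$. The systems in the two minors have nonnegative surplus. So $b\in\partial a$ implies $d(a)\leq d(b)$, and $a\in\partial b$ implies $|\cW|-d(a)\leq|\cV|-d(b)$, that is, $d(b)\leq d(a)$. Hence $\{e\in E: d(e)\geq n\}$ is closed for every $n$. Take $n=1$ and $n=|\cW|$.
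\end{proof}

\subsection{Thin sets}

In this subsection all frames are countable. For $X_0\subseteq A$, the \emph{class} $[X_0]$ is the countable family $\{X\subseteq A: X=^*X_0\}$. Classes of subsets of $B$ are defined in the same way. We call $[X_0]$ \emph{matchable} if there is an injection $\varphi\colon[X_0]\to\cP(B)$ with $X\sim\varphi(X)$ for all $X\in[X_0]$.

Suppose that $X_0\approx Z_0\subseteq B$. Then
\begin{equation}\label{eq:class}
N([X_0])\subseteq[Z_0].
\end{equation}
To see this, let $X\in[X_0]$ and $X\sim Z$. The set $Z_0\setminus Z$ is independent over $X$, so it is finite. Moreover, $Z_0\cup(B\setminus Z)$ almost spans the base $X\cup(B\setminus Z)$, so $Z\setminus Z_0$ is finite too.

We shall show that \eqref{eq:class} alone makes $[X_0]$ matchable. Note that after any finite sequence of steps, \eqref{eq:class} still holds for the traces of $X_0$ and $Z_0$. We begin with two sufficient conditions for matchability.

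\begin{lem}\label{lem:closed}
If there is a closed set $U$ with $U\cap A=^*X_0$, then $[X_0]$ is matchable.
\end{lem}
\begin{proof}
Enumerate $E$ in order type at most $\omega$. In each nonempty frame obtainable by finitely many steps, fix a symmetric pair containing the first remaining element. Given $X\in[X_0]$, keep making steps towards $X$ along these pairs. Every element of $E$ is eventually used. Let $\varphi(X)$ be the set of those $b$ for which a pair $(a,b)$ with $a\in X$ is used. For $X\neq X'$, the two runs agree until they reach a pair $(a,b)$ with $a\in X\triangle X'$, and then $b\in\varphi(X)\triangle\varphi(X')$. Thus $\varphi$ is injective.

A symmetric pair $(a,b)$ lies either inside or outside any closed set. If it lies inside $U$, then both $(U\cap A)-a+b$ and $(U\cap B)-b+a$ span $U$. It follows in either case that the trace of $U$ is closed after a step along $(a,b)$.

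After finitely many steps towards $X$, the sets $X$ and $U\cap A$ have the same trace. As every later pair lies inside or outside $U$, the sets $\varphi(X)$ and $U\cap B$ then have the same trace as well. So the traces of $X$ and $\varphi(X)$ are neighbours in this frame. Both sets belong to its cell, and therefore $X\sim\varphi(X)$.
\end{proof}

\begin{lem}\label{lem:greedy}
If $[X_0]$ is not matchable, then there are $k<\omega$ and an infinite $\cX\subseteq[X_0]$ with the following property: every finite subfamily of $\cX$ lies in a finite $\cW\subseteq[X_0]$ with $|N(\cW)|\leq|\cW|+k$.
\end{lem}
\begin{proof}
Assume that there are no such $k$ and $\cX$. Enumerate $[X_0]$ in order type at most $\omega$. We build an increasing sequence of finite matchings, maintaining Hall's condition: every finite family of unmatched members of $[X_0]$ has at least as many unmatched neighbours as members. By Lemma \ref{lem:Hall} we can start with the empty matching.

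Let the current matching have $k$ edges. Call a finite family of unmatched members \emph{tight} if it satisfies Hall's condition with equality. By submodularity, the union of two tight families is tight. Each tight $\cW$ has $|N(\cW)|\leq|\cW|+k$. So by our assumption the union of all tight families is finite, and it is the largest tight family. Use Hall's theorem to match it onto its unmatched neighbours. After this, Hall's condition holds strictly for all nonempty finite families. We can therefore match the first unmatched member, if there is one, to any of its unmatched neighbours.

The union of these matchings shows that $[X_0]$ is matchable.
\end{proof}

The next lemma links the two conditions. It produces a closed set from a suitably large system of small surplus.

\begin{lem}\label{lem:key}
Let $(\cW,\cV)$ be a system of surplus at most $k$ with $\cW\subseteq[X_0]$, and let $m\geq3k+2$. Suppose that $X_1,\dots,X_m\in\cW$ and $t_1,\dots,t_m\in B$ satisfy
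\begin{equation}\label{eq:triangular}
t_j\in\partial X_j\setminus\bigl(\partial(X_0\cap X_j)\cup\partial X_1\cup\dots\cup\partial X_{j-1}\bigr)\qquad(1\leq j\leq m).
\end{equation}
Then finitely many steps towards $X_0$ lead to a frame in which the class of the trace of $X_0$ is matchable.
\end{lem}
\begin{proof}
We use induction on $k$. For each $j$ choose a symmetric pair $(a_j,b_j)$ such that
\begin{equation}\label{eq:choice}
a_j\in X_j,\qquad t_j\in\partial a_j,\qquad\text{and $b_j=t_j$ if $X_j$ spans $t_j$.}
\end{equation}
If $X_j$ spans $t_j$, then $\partial t_j\subseteq X_j$, so any symmetric pair containing $t_j$ will do. Otherwise take any $a_j\in X_j$ with $t_j\in\partial a_j$ and any symmetric pair containing it. By \eqref{eq:triangular} we have $a_j\notin X_0\cup X_1\cup\dots\cup X_{j-1}$.

Suppose first that $|\cW_{a_j}|<|\cV_{b_j}|$ for some $j\in\{m-1,m\}$. Passing to $M/b_j-a_j$ is a step towards $X_0$. In this minor, $(\cW\setminus\cW_{a_j},\cV\setminus\cV_{b_j})$ is a system of surplus at most $k-1$. In particular $k\geq1$. The sets $X_1,\dots,X_{m-2}$ belong to $\cW\setminus\cW_{a_j}$, and for any $X\subseteq A-a_j$ the step replaces $\partial X$ by $\partial X-b_j$. The $t_i$ are distinct, so at least $m-3\geq3(k-1)+2$ indices $i\leq m-2$ have $t_i\neq b_j$. These still satisfy \eqref{eq:triangular}, and the induction hypothesis applies.

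We may thus assume that $|\cW_{a_j}|=|\cV_{b_j}|$ for both $j\in\{m-1,m\}$. We will find a closed set in $M$ itself to which Lemma \ref{lem:closed} applies. Write $(a,b):=(a_m,b_m)$, $(a',b'):=(a_{m-1},b_{m-1})$ and $t:=t_m$, and let
\begin{align*}
S&:=\textstyle\bigcap\cW_a, & S'&:=\textstyle\bigcap\cW_{a'}, & S''&:=\textstyle\bigcup\cW_{a'},\\
T&:=\textstyle(\bigcap\cV_b)-b, & T'&:=\textstyle(\bigcap\cV_{b'})-b', & T''&:=\textstyle(\bigcup\cV_{b'})-b'.
\end{align*}
The sets $S$, $S'$ and $S''$ lie in $[X_0]$, and we have $S\subseteq X_m$ and $S'\subseteq X_{m-1}$. Lemma \ref{lem:tight}, applied in $M/a-b$ and in $M/a'-b'$, shows that in $M$ the two sets in each of the pairs
\[ (S,\,T+a),\qquad (S',\,T'+a'),\qquad (S'',\,T''+a') \]
span each other. In particular $X_m$ spans $T$. Since $b\notin T$, it follows from \eqref{eq:choice} that $t\notin T$. We claim:
\begin{enumerate}[label=(\roman*)]
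\item if $x\in S$ and $t\notin\partial x$, then $\partial x\subseteq T$;
\item if $x\in S'$ and $b'\notin\partial x$, then $\partial x\subseteq T'$.
\end{enumerate}
For (i), suppose that $T$ does not span $x$. Since $T+a$ does, the exchange property shows that $T+x$ spans $a$. Then $t\in\partial a\subseteq T\cup\partial x$, a contradiction. The proof of (ii) is the same, using $b'\in\partial a'\setminus T'$.

\smallskip
\emph{Case 1: $b'\notin T$.} We show that $(S\cap S')\cup(T\cap T')$ is closed. Clearly $\partial(T\cap T')\subseteq S\cap S'$. Let $x\in S\cap S'$. Then $x\in X_{m-1}$, so $t\notin\partial x$ by \eqref{eq:triangular}, and (i) gives $\partial x\subseteq T$. Hence $b'\notin\partial x$, and (ii) gives $\partial x\subseteq T'$.

\smallskip
\emph{Case 2: $b'\in T$.} We show that $(S\cup S'')\cup(T\cup T'')$ is closed. Clearly $S\cup S''$ spans $T\cup T''$. We have $a'\in\partial b'\subseteq S$, and $t\notin\partial a'$ because $a'\in X_{m-1}$. So $T$ spans $a'$ by (i). Next, $b\neq b'$ and any member of the nonempty family $\cV_b$ contains $b'$. Thus $b\in T''$ and $a\in\partial b\subseteq S''$. Consequently $T\cup T''$ spans $a'$, hence $S''$, hence $a$, and hence $S$.

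\smallskip
In both cases $[X_0]$ is matchable by Lemma \ref{lem:closed}.
\end{proof}

\begin{lem}\label{lem:local}
If \eqref{eq:class} holds, then finitely many steps towards $X_0$ lead to a frame in which the class of the trace of $X_0$ is matchable.
\end{lem}
\begin{proof}
We may assume that $[X_0]$ is not matchable. Take $k$ and $\cX$ from Lemma \ref{lem:greedy}. Each member of $\cX$ has finitely many neighbours, while $N(\cX)$ is infinite by Lemma \ref{lem:Hall}. Therefore at least one of the sets
\[ \textstyle\bigl(\bigcup N(\cX)\bigr)\setminus Z_0\qquad\text{and}\qquad Z_0\setminus\bigcap N(\cX) \]
is infinite. Replacing $M$ by $M^*$, and all subsets of $A$ and $B$ by their complements, interchanges these two sets. It preserves neighbours, symmetric pairs and steps towards $X_0$, the last because $(M/a-b)^*=M^*/b-a$. So we may assume that the first set is infinite.

Let $P:=\bigcup\cX$. By \eqref{eq:support} and \eqref{eq:class}, the set $\partial P\setminus Z_0$ is infinite, but $\partial X\setminus Z_0$ is finite for each $X\in\cX$. Any one member of $\cX$ covers all but finitely many elements of $X_0$, so finitely many members cover $P\cap X_0$. Hence $\partial(P\cap X_0)\setminus Z_0$ is finite. For $j=1,\dots,3k+2$ we can now choose in turn
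\[ t_j\in\partial P\setminus\bigl(Z_0\cup\partial(P\cap X_0)\cup\partial X_1\cup\dots\cup\partial X_{j-1}\bigr) \]
and $X_j\in\cX$ with $t_j\in\partial X_j$. These sets $X_j$ lie in a finite $\cW\subseteq[X_0]$ with $|N(\cW)|\leq|\cW|+k$. Apply Lemma \ref{lem:key} to $(\cW,N(\cW))$.
\end{proof}

\begin{prop}\label{prop:thin}
In a countable frame, the class of every thin set $X_0\subseteq A$ is matchable.
\end{prop}
\begin{proof}
We maintain a partition of $\cP(A)$ and $\cP(B)$ into finitely many cells, some of which are declared \emph{final}. Initially there is only the cell of $M$. Go through the members $X$ of $[X_0]$ in order type at most $\omega$. If $X$ lies in a final cell, do nothing. Otherwise apply Lemma \ref{lem:local} to the trace of $X$ in the frame of its cell; this is possible because \eqref{eq:class} is inherited. Split the cell according to the resulting steps, and declare the new cell that contains $X$ final.

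Final cells are never split, so they are pairwise disjoint, and together they cover $[X_0]$. In each of them, the members of $[X_0]$ can be mapped injectively to neighbours in the same cell. The union of these maps is the required injection.
\end{proof}

\subsection{Sets that are not thin}

Although Greene's theorem fails for infinite sets, the following weak form of it is always available.

\begin{lem}\label{lem:weakGreene}
In any frame, for every infinite $D\subseteq A$ there is an infinite $K\subseteq B$ such that $(A\setminus D)\cup K$ is independent and $D\cup(B\setminus K)$ is spanning.
\end{lem}
\begin{proof}
Call $K\subseteq B$ \emph{admissible} if it has these two properties, that is, if it is independent in both $M_{A\setminus D}$ and $(M_D)^*$. The empty set is admissible.

Suppose that some finite $K$ is a maximal admissible set. Let $B'$ consist of the elements of $B$ spanned by $(A\setminus D)\cup K$. For $b\in B\setminus B'$, maximality implies that $(D\cup(B\setminus K))-b$ is not spanning, so it does not span $b$. Thus $B\setminus B'$ is independent over $D\cup(B'\setminus K)$. Since $A\setminus D$ almost spans $B'$, Lemma \ref{lem:almost}(a) gives a cofinite $D'\subseteq D$ that is independent over $B'$. Together these facts show that $(B\setminus K)\cup D'$ is independent. This is impossible, as $D'$ is infinite and $B\setminus K$ almost spans $E$.

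Hence there is an infinite set all of whose finite subsets are admissible. Take a maximal subset of it that is independent in $M_{A\setminus D}$. Inside this, take a maximal subset that is independent in $(M_D)^*$. Neither can be finite, and the second is admissible.
\end{proof}

\begin{prop}\label{prop:thick}
If $X\subseteq A$ is not thin, then it has at least $2^{\aleph_0}$ neighbours that are not thin.
\end{prop}
\begin{proof}
Choose a neighbour $Z_0$ of $X$, a thin one if possible, and let $Y_0:=B\setminus Z_0$. By Lemma \ref{lem:almost}(d), neither of $X$ and $Z_0$ almost spans the other. So there is an infinite $L\subseteq Z_0$ that is independent in $M_X$. It is also coindependent in $M_X$, because it avoids the base $Y_0$. Every subset of $L$ is therefore the intersection of $L$ with a base of $M_X$, and $X$ has at least $2^{\aleph_0}$ neighbours. If none of them is thin, we are done.

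Assume then that $Z_0\approx X_0\subseteq A$. The set $D:=X\setminus X_0$ is infinite, since $Z_0$ does not almost span $X$. We construct infinite sets $K,R\subseteq B$ such that no neighbour that includes $K$ and avoids $R$ is thin.

Take $K$ from Lemma \ref{lem:weakGreene}. It is independent over $X_0\subseteq A\setminus D$, so $K\cap Z_0$ is finite, and we may assume that $K\cap Z_0=\emptyset$. Since $D\subseteq X$, the set $K$ is coindependent in $M_X$. Using Lemma \ref{lem:almost}(c) in $(M_X)^*$, shrink $K$ and $L$, keeping them infinite, so that $K\cup L$ is coindependent in $M_X$. Now choose $D'\subseteq D$ such that
\begin{equation}\label{eq:K}
(A\setminus D')\cup K\ \text{ is a base of }M.
\end{equation}
As $K$ is infinite, so is $D'$.

The minor $(M/Y_0)\upharpoonright(X\cup Z_0)$ is a frame with bases $X$ and $Z_0$. Applying Lemma \ref{lem:weakGreene} to $D'$ in this frame, we get an infinite $R\subseteq Z_0$ such that $(X\setminus D')\cup R$ is independent in $M$ and
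\begin{equation}\label{eq:R}
D'\cup(B\setminus R)\ \text{ is spanning in }M.
\end{equation}
In particular $(X\cap X_0)\cup R$ is independent. The set $D$ is independent over $X_0$, and $X_0$ almost spans $R$. By Lemma \ref{lem:almost}(a), a cofinite $D''\subseteq D$ is independent over $X_0\cup R$. So $R$ is independent over $(X\cap X_0)\cup D''$, which is a cofinite subset of $X$. By Lemma \ref{lem:almost}(a) again, we can delete finitely many elements from $R$ to make it independent in $M_X$. Finally, use Lemma \ref{lem:almost}(c) to shrink $R$ and $L$ to disjoint infinite sets whose union is independent in $M_X$. Shrinking $R$ preserves \eqref{eq:R}.

The sets $K$, $L$ and $R$ are pairwise disjoint. For every $J\subseteq L$, some base of $M_X$ includes the independent set $R\cup J$ and avoids the coindependent set $K\cup(L\setminus J)$. The complements of these bases are $2^{\aleph_0}$ distinct neighbours $Z$ of $X$ with $K\subseteq Z\subseteq B\setminus R$.

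Suppose that such a $Z$ satisfies $Z\approx X'$ for some $X'\subseteq A$. Then $X'$ almost spans $K$. By \eqref{eq:K}, the set $(A\setminus D')\cup X'$ almost spans $A$, which means that $D'\subseteq^*X'$. Hence $Z$, and with it $B\setminus R$, almost spans $D'$. By \eqref{eq:R}, the set $B\setminus R$ almost spans $B$. This is a contradiction, since $R$ is infinite.
\end{proof}

\subsection{Proof of the main theorem}

It remains to combine the two propositions and to pass to uncountable matroids. For finitary matroids we use a chain of closed sets, an idea taken from \cite[Lemma 4.6]{JJ}. The dualisation and the reduction to disjoint bases are as in \cite{Joo}.

\begin{thm}\label{thm:frame}
Let $M$ be a countable, finitary or cofinitary frame. Then there is a bijection $G\colon\cP(A)\to\cP(B)$ such that $X\cup G(X)$ is a base for every $X\subseteq A$.
\end{thm}
\begin{proof}
Suppose first that $M$ is countable. The thin subsets of $A$ form a union of classes. If $X_0\approx Z_0\subseteq B$, then Proposition \ref{prop:thin} and \eqref{eq:class} give an injection of $[X_0]$ into $[Z_0]$ that sends each set to a neighbour. All members of $[Z_0]$ are thin. The class $[Z_0]$ also determines $[X_0]$, because $\approx$ coincides with $=^*$ on $\cP(A)$. So together these maps inject the thin subsets of $A$ into the thin subsets of $B$.

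List the remaining subsets of $A$ in order type at most the initial ordinal $2^{\aleph_0}$. By Proposition \ref{prop:thick}, we can recursively assign to each of them an unused neighbour that is not thin. Taking complements in $B$, we obtain an injection $g\colon\cP(A)\to\cP(B)$ such that every $X\cup g(X)$ is a base.

Interchanging $A$ and $B$ gives an injection $h\colon\cP(B)\to\cP(A)$ such that every $h(Y)\cup Y$ is a base. The usual proof of the Cantor-Bernstein theorem yields a bijection $G\subseteq g\cup h^{-1}$, and this is as required.

Next let $M$ be finitary, with $E=\{e_\alpha:\alpha<\kappa\}$. Every $\partial e$ is finite, so the smallest closed set containing a given element is countable. For $\alpha\leq\kappa$, let $U_\alpha$ be the smallest closed set that includes $\{e_\beta:\beta<\alpha\}$. These sets form a continuous chain from $\emptyset$ to $E$, and each $E_\alpha:=U_{\alpha+1}\setminus U_\alpha$ is countable. Since the $U_\alpha$ are closed, $(M\upharpoonright U_{\alpha+1})/U_\alpha$ is a frame with bases $A\cap E_\alpha$ and $B\cap E_\alpha$. Let $G_\alpha$ be a bijection for this frame from the countable case. Then
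\[ G(X):=\bigcup_{\alpha<\kappa}G_\alpha(X\cap E_\alpha) \]
defines a bijection $\cP(A)\to\cP(B)$. By induction on $\alpha\leq\kappa$, the set $(X\cup G(X))\cap U_\alpha$ is a base of $M\upharpoonright U_\alpha$. The successor step follows from the choice of $G_\alpha$. At a limit step the union spans $U_\alpha$, and it is independent because all circuits are finite. The case $\alpha=\kappa$ shows that $X\cup G(X)$ is a base.

Finally, if $M$ is cofinitary, take a bijection $G^*$ for the finitary frame $M^*$ and put $G(X):=B\setminus G^*(A\setminus X)$. Then $X\cup G(X)$ is the complement of a base of $M^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The minor $(M\upharpoonright(B_0\cup B_1))/(B_0\cap B_1)$ is a frame with bases $A:=B_0\setminus B_1$ and $B:=B_1\setminus B_0$. It is finitary, cofinitary or countable, so Theorem \ref{thm:frame} provides a bijection $G$. Then
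\[ F(I):=G(A\setminus I)\cup(I\cap B_1) \]
defines a bijection $\cP(B_0)\to\cP(B_1)$. The set $F(I)$ is disjoint from $B_0\setminus I$, and
\[ (B_0\setminus I)\cup F(I)=(B_0\cap B_1)\cup(A\setminus I)\cup G(A\setminus I) \]
is a base of $M$.
\end{proof}

The obstruction in Section \ref{sec:limit} disappears under the Generalised Continuum Hypothesis, since Higgs \cite{HiggsGCH} proved that all bases of a matroid then have the same cardinality. We leave the following open.

\begin{quest}
Does the Generalised Continuum Hypothesis imply the conclusion of Theorem \ref{thm:main} for every matroid?
\end{quest}

\end{document}
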